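\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\disj}{\ensuremath{\mathsf{Disjointness}}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Optimal Multi-Dimensional Mechanisms\\ are not Locally-Implementable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weinberg and Zhou proved that finding the outcome of a revenue-optimal two-bidder auction on a single valuation profile takes $\Omega(n)$ bits of communication between parties who each hold one bidder's distribution, of support size $n$. Their bound applies to randomized protocols, with one single-dimensional bidder and one two-day FedEx bidder.

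We give a short proof of this theorem. In our instances every virtual value is an explicit integer, and one revenue bound is tight for both answers to \disj. That bound forces the winner on every profile but one, and a single binding incentive constraint forces the winner on the last. A small change to the instance also gives their lower bound for a bidder with a public budget.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller faces two bidders whose valuations are drawn independently from $D_1$ and $D_2$, and wants to run the revenue-optimal Bayesian Incentive Compatible (BIC) auction. The bids have arrived. How much must she know about $D_1$ and $D_2$ to name the winner?

For single-dimensional bidders, she only needs to compare two ironed virtual values, each computed from one bidder's distribution~\cite{Mye81}. Weinberg and Zhou~\cite{WZ22} call such an auction \emph{locally-implementable}, and they measure locality with the following problem.

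\begin{definition}[Select-Outcome Problem~\cite{WZ22}]\label{def:sop}
Alice holds $D_1$ and a type $t_1$ in its support, and Bob holds $D_2$ and a type $t_2$ in its support. In an instance of size $n$, the supports have at most $n$ types each, values are integers at most $n^3$, and the probabilities have a common denominator $b\le n^8$. The players must name an outcome that has positive probability on $(t_1,t_2)$ in at least one revenue-optimal auction for $D_1\times D_2$.
\end{definition}

With two single-dimensional bidders, $O(\log n)$ bits suffice. The main theorem of~\cite{WZ22} is that this fails once one bidder also has a private deadline of one or two days, as in the FedEx problem~\cite{FGKK16}. We reprove it.

\begin{theorem}[Main Result, \cite{WZ22}]\label{thm:main}
Every protocol for Select-Outcome Problem, whether deterministic or randomized with success probability at least $2/3$, communicates $\Omega(n)$ bits. This remains so when $D_1$ is a FedEx bidder with two options and $D_2$ is single-dimensional.
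\end{theorem}

The only result we use without proof is the randomized lower bound for \disj.

\subsection{Extension: Budget-Constrained Bidders}

Weinberg and Zhou prove a second theorem by a separate construction. Here it follows by deleting one type from our instance and adjusting three parameters (Appendix~\ref{app:budget}).

\begin{theorem}[\cite{WZ22}]\label{thm:budget}
The bound of Theorem~\ref{thm:main} also holds when both bidders are single-dimensional, Bidder One has a public budget, and Bidder Two is quasi-linear.
\end{theorem}

\subsection{Very Brief Technical Overview}

The proof in~\cite{WZ22} defines three nearly-uniform distributions by recursions with rounding, and bounds their virtual values through a long series of estimates. It certifies one auction with one dual solution when the inputs are disjoint. When they intersect, it modifies the dual by an input-dependent amount, estimates the virtual values again, and certifies a second, randomized auction.

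Two changes remove this work. First, we encode a bit by \emph{merging or not merging two adjacent values} of an evenly spaced distribution. A merge affects no other virtual value, so all of them fit in a two-row table and nothing has to be estimated. Second, we use \emph{one dual solution, which has a tie on the profile of interest}. We never have to track how the dual responds to the inputs, because complementary slackness says how the tie must be broken.

\subsection{Related Work}

\noindent\textbf{Locality.} The closest work is~\cite{WZ22}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. We keep its central idea. Each coordinate of \disj\ gets its own range of values, a comparison of virtual values there is reversed exactly when both bits are $1$, and the utility of the highest type carries this reversal to a distant profile. The encoding, the use of a single one-day type, and the tied dual are what we add.

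\medskip
\noindent\textbf{Multi-Dimensional Virtual Values.} Lemma~\ref{lem:ladder} is a special case of Myerson's payment analysis~\cite{Mye81} for finite supports (see~\cite{Elk07}). That merging two values averages their virtual values is the familiar revenue-curve calculation behind ironing~\cite{Mye81,BR89}. Our revenue bound comes from a flow in the sense of Cai, Devanur and Weinberg~\cite{CDW16}. Rerouting flow between two classes of types is the ``boosting'' of Devanur and Weinberg~\cite{DW17}, also used in~\cite{WZ22}. We verify the bound directly, so none of this theory is assumed.

\medskip
\noindent\textbf{Budget-Constrained Bidders.} Imposing the budget on the highest type through a Lagrangian multiplier is standard; see~\cite{LR96,PV14,DW17}.

\medskip
\noindent\textbf{Communication Complexity in Mechanism Design.} A different line of work fixes the prior and asks how much a buyer must communicate about her valuation~\cite{BGN17,RZ21}. Here the valuations are short, and the priors are what must be communicated.

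\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:reduction} gives the instance, and Section~\ref{sec:flow} finds its optimal auctions, which proves Theorem~\ref{thm:main}. Appendix~\ref{app:budget} proves Theorem~\ref{thm:budget}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The FedEx Problem}

\noindent\textbf{Setup and Notation.} The seller has one item. She may keep it, or send it to one bidder by one-day or two-day shipping. A type $t$ has a value $v(t)$ and an \emph{interest}, day1 or day2. A day2 type gets value $v(t)$ from either speed. A day1 type gets $v(t)$ from one-day shipping and $0$ from two-day shipping. Utilities are quasi-linear. All of Bidder Two's types will be day1, so she is single-dimensional.

We describe $D_i$ by positive integer \emph{weights} $w(t)$ with total $T_i$, so that type $t$ has probability $w(t)/T_i$. Types of different bidders are treated as distinct objects.

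\medskip
\noindent\textbf{Optimal Auctions.} A bidder is \emph{served} if she gets the item at a speed that her reported type values. Let $X_i(t_1,t_2)$ be the probability that Bidder $i$ is served, so $X_1+X_2\le 1$. For a type $t$, let $\pi(t)$ be her probability of being served and $p(t)$ her expected payment, both averaged over the other bidder's type. Her utility is $u(t):=v(t)\pi(t)-p(t)$.

As in~\cite{WZ22}, an auction is BIC if $u(t)\geq 0$ for all $t$ and no type gains in expectation by reporting another. An optimal auction is a BIC auction of maximum expected revenue.\footnote{We consider only types in the support. A BIC auction extends to any other type, with the same revenue, by giving that type her favorite among the existing reports and non-participation.} If $t$ and $t'$ have the same interest, or if $t$ is day2 and $t'$ is day1, then $t$ values every shipment that $t'$ values. So for such pairs every BIC auction satisfies
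\begin{equation}\label{eq:bic}
u(t)\ \ge\ u(t')+\bigl(v(t)-v(t')\bigr)\,\pi(t').
\end{equation}

\subsection{Ladders and the Payment Identity}

\begin{definition}[Ladder]
A \emph{ladder} is a set of types of one bidder, with a common interest and ordered by value, in which the gap from each type $t$ to the next value up is $2w(t)$. With sums ranging over the ladder, the \emph{weight above} $t$ and the \emph{rent} of $t$ are
\[
W(t):=\sum_{s>t}w(s),\qquad \rho(t):=2\sum_{s<t}w(s)\pi(s).
\]
\end{definition}

\begin{lemma}\label{lem:ladder}
On any ladder:
\begin{enumerate}
\item[(a)] $\sum_t w(t)\rho(t)=\sum_t 2W(t)\,w(t)\pi(t)$.
\item[(b)] Every BIC auction has $u(t)\ge\rho(t)$ for all $t$.
\item[(c)] If $\pi$ is non-decreasing and $u=\rho$, then $0\le p(t)\le v(t)\pi(t)$ for all $t$, and no type of the ladder gains by reporting another.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), exchange the order of summation. For (b), the lowest type has $u\ge 0=\rho$. If $t'$ lies just below $t$, then \eqref{eq:bic} reads $u(t)\ge u(t')+2w(t')\pi(t')$, and induction finishes.

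For (c), let $t'<t$. Then $\rho(t)-\rho(t')=\sum_{t'\le s<t}2w(s)\pi(s)$, and the coefficients $2w(s)$ add up to $v(t)-v(t')$. Hence
\[
\bigl(v(t)-v(t')\bigr)\pi(t')\ \le\ \rho(t)-\rho(t')\ \le\ \bigl(v(t)-v(t')\bigr)\pi(t).
\]
These are the two incentive constraints between $t$ and $t'$. Taking $t'$ to be the lowest type gives $0\le\rho(t)\le v(t)\pi(t)$, which is the claim about $p(t)=v(t)\pi(t)-\rho(t)$.
\end{proof}

\subsection{Disjointness}

Alice holds $x\in\{0,1\}^m$ and Bob holds $y\in\{0,1\}^m$. Write $|x\cap y|:=\sum_k x_ky_k$. We use the lower bound for \disj\ in its standard unique-intersection form.

\begin{theorem}[\cite{KS92,Raz92}]\label{thm:disj}
A randomized protocol that outputs $|x\cap y|$ with probability at least $2/3$ on every input with $|x\cap y|\in\{0,1\}$ must communicate $\Omega(m)$ bits.
\end{theorem}

\section{Proof Overview}\label{sec:overview}

Each bidder has a ladder that encodes one player's input, with top types $h_1$ and $h_2$. Bidder One's ladder is day2. She has just one other type, a day1 \emph{probe} $q$ with $v(q)=v(h_1)-2$. The argument has three steps.
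\begin{enumerate}
\item[(i)] We assign virtual values whose only tie is between $q$ and $h_2$ (Proposition~\ref{prop:compare}).
\item[(ii)] Suppose that the highest virtual value always wins. Each common element of $x$ and $y$ then lowers the rent of $h_1$ by exactly as much as losing the tie lowers her gain from imitating $q$. These two quantities agree if and only if $X_1(q,h_2)=1-|x\cap y|$ (Lemma~\ref{lem:count}).
\item[(iii)] Revenue is at most the expected highest virtual value, and equality requires the two quantities to agree (Proposition~\ref{prop:bound}). The bound is attained (Theorem~\ref{thm:attained}), so every optimal auction reveals $|x\cap y|$ on the profile $(q,h_2)$.
\end{enumerate}

\section{Our Reduction and its Properties}\label{sec:reduction}

Fix $m\geq 1$, and set
\[
M:=\sum_{k=1}^m 4k=2m(m+1),\qquad c_1:=4M-4m+1,\qquad c_2:=2M.
\]

\begin{definition}[The distributions]\label{def:instance}
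For each $k\in[m]$, Bidder $i$ has a \emph{block} of weight $2$, determined by $x_k$ if $i=1$ and by $y_k$ if $i=2$.
\begin{itemize}
\item If the bit is $1$, the block has a \emph{low} type of value $c_i+4k-2$ and a \emph{high} type of value $c_i+4k$, each of weight $1$.
\item If the bit is $0$, the block has one \emph{merged} type, of value $c_i+4k-2$ and weight $2$.
\end{itemize}
Bidder One's blocks are day2 and Bidder Two's are day1. Each bidder has two more types:
\begin{center}
\begin{tabular}{lllll}
\toprule
 & type & interest & value & weight\\
\midrule
Bidder One & top $h_1$ & day2 & $c_1+4m+2=4M+3$ & $4m^2$\\
 & probe $q$ & day1 & $c_1+4m=4M+1$ & $2$\\
\midrule
Bidder Two & filler & day1 & $c_2+4m+2$ & $M-2m-1$\\
 & top $h_2$ & day1 & $4M$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

The filler's weight is $2m^2-1>0$. Comparing gaps with weights shows that Bidder One's day2 types form a ladder, and that all of Bidder Two's types form a ladder. The total weights are $T_1=4m^2+2m+2$ and $T_2=M$.

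\begin{lemma}\label{lem:size}
If $n\ge 2m+2$, then $(D_1,D_2)$ meets the size limits of Definition~\ref{def:sop}.
\end{lemma}

\begin{proof}
Each support has at most $2m+2$ types. Values are integers at most $4M+3\le 2n^2\le n^3$. The probabilities have common denominator $T_1T_2\le n^4$.
\end{proof}

\section{Constructing a Flow}\label{sec:flow}

\subsection{One Flow for All Inputs}

In the language of~\cite{CDW16}, our flow runs down each ladder, except that one unit of the weight of $h_1$ is sent to $q$. We need only the virtual values that result.

\begin{definition}[Virtual Values]\label{def:vv}
For Bidder Two, $\Phi(t):=v(t)-2W(t)$. For Bidder One, $\Phi(t):=v(t)-2W(t)+2$ on block types, $\Phi(h_1):=v(h_1)$, and $\Phi(q):=v(q)-1$.
\end{definition}

The weight above block $k$ is $2M-2m-2k$ on Bidder One's ladder and $M-2k$ on Bidder Two's. This is $W(t)$ for a merged or high type, and a low type has one more. Substituting gives every virtual value:
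\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & \multicolumn{3}{c}{block $k$} & & & \\
\cmidrule(lr){2-4}
 & low & merged & high & filler & probe & top\\
\midrule
Bidder One & $8k-1$ & $8k+1$ & $8k+3$ & -- & $4M$ & $4M+3$\\
Bidder Two & $8k-4$ & $8k-2$ & $8k$ & $2M+4m$ & -- & $4M$\\
\bottomrule
\end{tabular}
\end{center}
Say that a type \emph{beats} another if its virtual value is strictly larger. Since $8m+3<2M+4m<4M$, the next proposition can be read off the table.

\begin{proposition}\label{prop:compare}
The virtual values are positive and increase along each ladder. Moreover:
\begin{itemize}
\item A type in Bidder One's block $k$ beats the types in Bidder Two's blocks $1,\dots,k$ and is beaten by the rest, with one exception. If $x_k=y_k=1$, her low type is beaten by the high type of Bidder Two's block $k$.
\item The probe $q$ ties with $h_2$ and beats all other types of Bidder Two.
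\item The top type $h_1$ beats all types of Bidder Two.
\end{itemize}
\end{proposition}

An auction \emph{follows $\Phi$} if on every profile, with probability one, it serves a bidder of highest virtual value. This determines $X_1$ and $X_2$ everywhere except on $(q,h_2)$.

\begin{lemma}\label{lem:count}
If an auction follows $\Phi$, then $\rho(h_1)=2\pi(q)$ if and only if $X_1(q,h_2)=1-|x\cap y|$.
\end{lemma}

\begin{proof}
Bidder One's block $k$ has weight $2$, and Bidder Two's first $k$ blocks have weight $2k$ out of $M$. The exception in Proposition~\ref{prop:compare} involves two types of weight $1$. So the sum of $w(t)\pi(t)$ over Bidder One's block $k$ is $(4k-x_ky_k)/M$. The probe can lose only to $h_2$, which has probability $1/M$. Therefore
\[
\frac{\rho(h_1)}{2}=\sum_{k=1}^m\frac{4k-x_ky_k}{M}=1-\frac{|x\cap y|}{M},
\qquad
\pi(q)=1-\frac{1-X_1(q,h_2)}{M}.\qedhere
\]
\end{proof}

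\begin{proposition}\label{prop:bound}
A BIC auction has revenue at most $\E[\max\{\Phi(t_1),\Phi(t_2)\}]$. Equality holds if and only if:
\begin{enumerate}
\item[(A)] the auction follows $\Phi$;
\item[(B)] $u=\rho$ on both ladders, and $u(q)=0$;
\item[(C)] $u(h_1)=2\pi(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_i:=\sum_t w(t)\bigl(\Phi(t)\pi(t)-p(t)\bigr)$, summed over all of Bidder $i$'s types. The revenue is then
\begin{equation}\label{eq:rev}
\E\bigl[\Phi(t_1)X_1(t_1,t_2)+\Phi(t_2)X_2(t_1,t_2)\bigr]-\frac{S_1}{T_1}-\frac{S_2}{T_2}.
\end{equation}
Virtual values are positive and $X_1+X_2\le1$. So the first term is at most $\E[\max\{\Phi(t_1),\Phi(t_2)\}]$, with equality exactly under (A). It remains to show that $S_1,S_2\ge0$, and that both vanish exactly under (B) and (C).

For Bidder Two, $\Phi\pi-p=u-2W\pi$, so Lemma~\ref{lem:ladder}(a) gives
\[
S_2=\sum_t w(t)\bigl(u(t)-\rho(t)\bigr).
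\]
Bidder One's ladder contributes the same expression to $S_1$, plus $\rho(h_1)$ from the extra $+2$ on block types. The probe contributes $2u(q)-2\pi(q)$. Splitting off one unit of the weight of $h_1$, we get
\[
S_1=\sum_{t\text{ in blocks}}w(t)\bigl(u(t)-\rho(t)\bigr)+(4m^2-1)\bigl(u(h_1)-\rho(h_1)\bigr)+2u(q)+\bigl(u(h_1)-2\pi(q)\bigr).
\]
Every term of $S_1$ and $S_2$ is non-negative. Indeed $u\ge\rho$ by Lemma~\ref{lem:ladder}(b), $u(q)\ge0$, and $u(h_1)\ge u(q)+2\pi(q)\geq 2\pi(q)$ by~\eqref{eq:bic}. All the terms vanish exactly when (B) and (C) hold.
\end{proof}

\subsection{Breaking the Tie}

\begin{definition}[The auction $\mathcal A$]\label{def:auction}
Serve the bidder of highest virtual value, using one-day shipping for a day1 report and two-day shipping for a day2 report. On $(q,h_2)$, serve Bidder One if $|x\cap y|=0$ and Bidder Two otherwise. Charge $p(t)=v(t)\pi(t)-\rho(t)$ on both ladders, and $p(q)=v(q)\pi(q)$.
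\end{definition}

\begin{theorem}\label{thm:attained}
If $|x\cap y|\le1$, then $\mathcal A$ is BIC and satisfies (A), (B) and (C).
\end{theorem}

\begin{proof}
Conditions (A) and (B) hold by definition. Since $X_1(q,h_2)=1-|x\cap y|$, Lemma~\ref{lem:count} gives (C).

All utilities are non-negative by (B). Because $\Phi$ increases along each ladder, $\pi$ is non-decreasing there. By Lemma~\ref{lem:ladder}(c), payments are non-negative and no misreport within a ladder is profitable. Two kinds of misreport remain.
\begin{itemize}
\item If $q$ reports a day2 type, she pays a non-negative amount and can only get two-day shipping, which she does not value.
\item If a day2 type $t$ reports $q$, her utility is $(v(t)-v(q))\pi(q)$. For a block type this is at most $0$, since $v(t)\le c_1+4m=v(q)$. For $h_1$ it is $2\pi(q)=u(h_1)$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:winner}
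On the profile $(q,h_2)$, every optimal auction gives the item to Bidder One with probability one if $|x\cap y|=0$, and to Bidder Two with probability one if $|x\cap y|=1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:attained}, the bound of Proposition~\ref{prop:bound} is attained, so every optimal auction satisfies (A), (B) and (C). By (B) and (C), $\rho(h_1)=2\pi(q)$. Lemma~\ref{lem:count} gives $X_1(q,h_2)=1-|x\cap y|$, and then (A) gives $X_2(q,h_2)=|x\cap y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n\ge4$, let $m:=\lfloor n/2\rfloor-1$, and let $x,y\in\{0,1\}^m$ satisfy $|x\cap y|\le1$. Without communicating, Alice forms $(D_1,q)$ from $x$ and Bob forms $(D_2,h_2)$ from $y$. By Lemma~\ref{lem:size}, this is a size-$n$ instance of Select-Outcome Problem. By Corollary~\ref{cor:winner}, the recipient of the item in any correct output determines $|x\cap y|$. So by Theorem~\ref{thm:disj}, a protocol that succeeds with probability at least $2/3$ communicates $\Omega(m)=\Omega(n)$ bits. Deterministic protocols are a special case.
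\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} needs only one type of Bidder One outside a single-dimensional family, and one binding incentive constraint between the two days. We close with two comparisons to~\cite{WZ22}.
\begin{itemize}
\item As in their instances, each bidder alone is easy to sell to. Myerson's virtual value $v-2W$ is positive on both ladders. By Lemma~\ref{lem:ladder}, it is therefore optimal to post the price $c_2+2$ to Bidder Two alone. For Bidder One alone, it is optimal to post $c_1+2$ for two-day shipping and $v(q)$ for one-day shipping. These prices do not depend on $x$ or $y$, although we use two for Bidder One where~\cite{WZ22} use one.
\item Their instances also show that Bidder One's optimal dual variables can be sensitive to $D_2$. Ours do not show this. Throughout our hard family, Bidder One's virtual values depend only on $x$ and Bidder Two's only on $y$. Thus the lower bound survives even when each player can compute her own part of an optimal dual, because a tie remains to be broken.
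\end{itemize}

\appendix
\section{Bidders with Public Budgets}\label{app:budget}

\noindent\textbf{Setup.} There is now one shipping option, and Bidder One has utility $-\infty$ if she pays more than a public budget $B$. Following~\cite{WZ22}, auctions must be BIC and ex-post individually rational. So Bidder One pays at most $B$ when she wins and at most $0$ when she loses, which gives $p(t)\le B\pi(t)$. No report leads to a payment above $B$, so \eqref{eq:bic} and Lemma~\ref{lem:ladder} still apply.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
The top type $h_1$ takes over the role of the probe. Let $\lambda:=4m^2-2$. Keep $D_2$. In $D_1$, delete $q$, lower every value by $2$, and give $h_1$ weight $2\lambda$. Set $B:=4M-1=v(h_1)-2$. Bidder One's types form a ladder, and the size limits still hold because $T_1\le 2n^2$.

\medskip
\noindent\emph{Virtual values.} Put $\Phi(t):=v(t)-2W(t)+2\lambda$ on Bidder One's block types, and $\Phi(h_1):=v(h_1)-1=4M$. Compared with Definition~\ref{def:vv}, a block type's virtual value changes by
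\[
-2-2(2\lambda-4m^2)+(2\lambda-2)=0.
\]
So the blocks compare as before, while $h_1$ ties with $h_2$ and beats all other types of Bidder Two. Lemma~\ref{lem:count} therefore holds with $h_1$ in place of $q$.

\medskip
\noindent\emph{The revenue bound.} Equation~\eqref{eq:rev} and the formula for $S_2$ are unchanged. The same calculation as before gives
\[
S_1=\sum_{t\text{ in blocks}}w(t)\bigl(u(t)-\rho(t)\bigr)+\lambda\bigl(u(h_1)-\rho(h_1)\bigr)+\lambda\bigl(u(h_1)-2\pi(h_1)\bigr).
\]
The last term is non-negative because $p(h_1)\le B\pi(h_1)$. So revenue is at most $\E[\max\{\Phi(t_1),\Phi(t_2)\}]$. Equality holds exactly when the auction follows $\Phi$, $u=\rho$ on both ladders, and $u(h_1)=2\pi(h_1)$. By Lemma~\ref{lem:count}, these conditions force $X_1(h_1,h_2)=1-|x\cap y|$ and $X_2(h_1,h_2)=|x\cap y|$.

\medskip
\noindent\emph{The bound is attained.} Let $|x\cap y|\le 1$. Follow $\Phi$, break the tie as just stated, and set $p=v\pi-\rho$. By Lemma~\ref{lem:count}, all the equality conditions hold. Collect payments by charging a winner of type $t$ the price $p(t)/\pi(t)$ and a loser nothing. (If $\pi(t)=0$, then $p(t)=0$ by Lemma~\ref{lem:ladder}(c).) This price is at most $v(t)$. Bidder One's block types have $v(t)\le B$, and $h_1$ is charged exactly $v(h_1)-2=B$. So the auction respects the budget and is ex-post individually rational. It is BIC by Lemma~\ref{lem:ladder}(c).

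\medskip
Hence the winner on $(h_1,h_2)$ in every optimal auction determines $|x\cap y|$, and Theorem~\ref{thm:disj} gives the $\Omega(n)$ bound as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
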